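# Spreading and Saturation of the Noisy Cyclic Quantum Random Walk at All Noise Strengths

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how far a discrete quantum random walk spreads on a cycle of $N$ sites with static site phases drawn uniformly from $[-\varphi,\varphi]$. We prove that the mean squared displacement, averaged over the noise and the first $m$ steps, is of order $\min\{L^2,\,L^{3/2}/\varphi,\,\varphi^{-7}\}$ with $L=\min\{m,N\}$. The mean participation ratio of the eigenstates is of order $\min\{N,\,N^{1/2}/\varphi,\,\varphi^{-3}\}$. The upper and lower bounds match for every size, step number, and noise strength, up to constants that depend only on the coin angle. The crossover reported numerically near $\varphi=\pi/3$ is therefore not a size-independent threshold. There are two crossovers, at $\varphi\sim L^{-1/2}$ and $\varphi\sim L^{-1/4}$, and between them the walker is super-diffusive with exponent $3/2$. On large cycles, the saturation level scales as the $7/3$ power of the mean participation ratio and is set by a small fraction of eigenstates near the band centers.

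## I. Introduction

Static disorder stops a wave from spreading in one dimension, and quantum random walks offer a simple setting for this Anderson localization. Juarez Rangel and Rodríguez-Lara [1] simulated a walk on a cycle with one random phase per site. They found a change from super-diffusive to sub-diffusive spread near the noise strength $\varphi=\pi/3$, together with a drop in the participation ratio. They proposed this ratio as a predictor of the saturation level of the mean squared displacement.

On infinite graphs, dynamical localization has been proved for several classes of random coins on the line [2, 3], and for one phase per site on general graphs in a large-disorder regime [4]. These theorems do not give the size of the localized wave packet at weak noise. For site phases, perturbation theory and numerics [5] give a localization length of order $\varphi^{-2}$, enhanced to $\varphi^{-4}$ at the band centers. In the random dimer model, the localization length diverges at isolated energies, which produces the spreading exponent $3/2$. That exponent was predicted in Ref. [6] and proved, at fixed disorder, in Refs. [7, 8].

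We are interested in the joint dependence on noise strength, step number, and cycle size. We show that the band-center anomaly of Ref. [5] drives a transient version of the dimer mechanism and then fixes the saturation level. To our knowledge, the resulting laws are new, and these are the first matching bounds on either quantity for this walk at weak noise. The main technical step is a spectral averaging estimate that avoids the usual factor $1/\varphi$. With it, our bounds lose neither powers nor logarithms.

Section II defines the model and states the result. Section III studies the transfer matrices of the coin, and Section IV bounds the eigenstate correlations produced by the noise. Section V derives the spread of the walker. Sections VI and VII treat the walk-on-the-line and walk-on-the-cycle regimes, and Section VIII concludes.

## II. Quantum Random Walk in a Cyclic Graph

We use the coin of Ref. [1],

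$$
\hat C=\begin{pmatrix}t&e^{i\theta}r\\ e^{i\phi}r&-e^{i(\theta+\phi)}t\end{pmatrix},\qquad t=\cos\gamma,\quad r=\sin\gamma,\quad 0<\gamma<\pi/2 .
$$

One step applies the coin, shifts the two components in opposite directions, and multiplies site $x$ by $e^{i\phi_x}$. The phases $\phi_x$ are independent and uniform on $[-\varphi,\varphi]$, with $0<\varphi\le\pi$. We write $\mathbb E$ for the noise average.

Let $\psi(x)=(a_x,b_x)$, and call each component a *channel*. We conjugate the step by the noise operator and substitute $(a_x,b_x)\to e^{i\sigma x}(a_x,e^{-i\theta}b_x)$, with $e^{2i\sigma}=-e^{-i(\theta+\phi)}$. Up to a global phase, the step becomes the unitary $U$ given by

$$
a_{x+1}'=e^{i\phi_x}(ta_x+rb_x),\qquad b_{x-1}'=e^{i\phi_x}(-ra_x+tb_x). \tag{1}
$$

The site probabilities are unchanged, and their law is invariant under translations. The coin phases survive only as a twist in the boundary condition, and none of our estimates depends on it. The mirror map $(a_x,b_x)\to(b_{-x},-a_{-x})$ preserves the form of Eq. (1), so every estimate has a left and a right version.

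The walker starts at site $0$ in any normalized coin state $\psi_0$, and $P(x,m)$ is its distribution after $m$ steps. With $d$ the distance on the cycle, we set

$$
\Delta x^2(m)=\sum_x d(x,0)^2P(x,m).
$$

This is how we read the definition in Ref. [1]. For an orthonormal eigenbasis $U\psi_j=e^{i\omega_j}\psi_j$, the participation ratios are $\mathrm{PR}_j=1/\sum_x|\psi_j(x)|^4$, and $\overline{\mathrm{PR}}$ is their mean over the $2N$ eigenstates. Let $\mathcal F(R)$ be the expected fraction of eigenstates with $\mathrm{PR}_j\ge R$.

Throughout, $c$ and $C$ are positive constants that depend only on $\gamma$ and may change between lines. The symbol $\asymp$ denotes two-sided bounds with such constants. We define

$$
\mathcal M(L)=\min\{L^2,\ L^{3/2}/\varphi,\ \varphi^{-7}\},\qquad s_R=\min\{1,(\varphi^2R)^{-1/2}\},\qquad p(R)=s_R\,e^{-c\varphi^4R}.
$$

**Theorem.** *Let $N\ge3$, $m\ge1$, $0<\varphi\le\pi$, and $L=\min\{m,N\}$. The following hold for all coin phases and initial coin states.*

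*(a) The mean squared displacement satisfies*

$$
\mathbb E\,\Delta x^2(m)\le C\mathcal M(L),\qquad \frac1m\sum_{k=1}^m\mathbb E\,\Delta x^2(k)\asymp\mathcal M(L).
$$

*(b) If $m<N/2$ and $m\le c\varphi^{-4}$, no step average is needed: $\mathbb E\,\Delta x^2(m)\asymp\mathcal M(m)$.*

*(c) We have $\mathcal F(R)\le Cp(R)$ for all $R\ge1$, and $\mathcal F(R)\ge cs_R$ for $1\le R\le c\min\{N,\varphi^{-4}\}$. Moreover,*

$$
\mathbb E\,\overline{\mathrm{PR}}\asymp\min\{N,\ N^{1/2}/\varphi,\ \varphi^{-3}\}.
$$

## III. Effect of the Coin

Bond $x$ carries the pair $u_x=(a_x,b_{x-1})$. At quasienergy $\omega$, the two eigenvalue equations for the channels leaving site $x$ read

$$
u_{x+1}=T(\phi_x-\omega)\,u_x,\qquad T(\alpha)=\frac1t\begin{pmatrix}e^{i\alpha}&r\\ r&e^{-i\alpha}\end{pmatrix}\in SU(1,1). \tag{2}
$$

They imply $|\psi(x)|\asymp|u_x|\asymp|u_{x+1}|$. We write $T_{x,y}$ for the product that maps $u_x$ to $u_y$, and $M_n=T_{1,n+1}$. These matrices have the same norm as their inverses. A segment with transfer matrix $M$ has transmission amplitude of modulus $\tau=1/|M_{11}|$.

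Without noise, the bands are $\cos\omega=t\cos k$, with centers at $\omega=\pm\pi/2$. We define

$$
\delta(\omega)=|\sin\omega|-r,\qquad \kappa(\omega)=\varphi^2(|\cos\omega|+\varphi)^2 .
$$

The first quantity is positive inside the bands and vanishes at their edges. The next two lemmas identify $1/\kappa$ as the localization length, up to constants and away from the edges.

**Lemma 1.** *There is $C_0\ge1$ such that, if $\delta\ge C_0\varphi$ and $n\kappa\le\Lambda\delta^2$, then*

$$
\mathbb E\|M_n\|^4\le e^{C\Lambda}C\delta^{-2},\qquad \mathbb P\Big(\max_{k\le n}\|M_k\|>K\Big)\le e^{C\Lambda}C\delta^{-2}K^{-4}.
$$

*Proof.* Let $Z=2t^{-2}(r+\sigma_x\cos\alpha+\sigma_y\sin\alpha)$. Direct multiplication gives

$$
T^\dagger T=1+rZ,\qquad T^\dagger\sigma_xT=-\sigma_x+Z\cos\alpha,\qquad T^\dagger\sigma_yT=\sigma_y-Z\sin\alpha .
$$

For $\alpha=\phi_x-\omega$, set $H=h+r\sigma_y+h'\sigma_x$, with $h=\mathbb E\sin\alpha$ and $h'=-rt^{-2}\mathrm{Cov}(\sin\alpha,\cos\alpha)$. Then

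$$
\Delta:=T^\dagger HT-H=[r(h-\sin\alpha)+h'\cos\alpha]Z-2h'\sigma_x,
$$

$$
\mathbb E\Delta=-2rt^{-2}\,\mathrm{Var}(\sin\alpha)\,\sigma_y+h'\,\mathbb E[Z\cos\alpha].
$$

With $\varepsilon=|\cos\omega|+\varphi$, we have $|\cos\alpha|\le\varepsilon$, $|h-\sin\alpha|\le2\varphi\varepsilon$, and $|h'|\le C\varphi^2\varepsilon$. Hence $\|\Delta\|\le C\sqrt\kappa$ and $\|\mathbb E\Delta\|\le C\kappa$.

For large $C_0$, one of $\pm H$ has its spectrum in $[\delta/2,C]$. Thus $Y_k=|\mathrm{tr}\,M_k^\dagger HM_k|\ge\delta\|M_k\|^2/2$, and

$$
\mathbb E[Y_{k+1}^2\mid\phi_1,\dots,\phi_k]\le(1+C\kappa/\delta^2)\,Y_k^2 .
$$

So $e^{-Ck\kappa/\delta^2}Y_k^2$ is a nonnegative supermartingale. Its mean and its maximal inequality give the two claims. ∎

For the opposite bound, we make Furstenberg's argument [9] quantitative through the norm of an averaged representation, an approach used in Ref. [10].

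**Lemma 2.** *For all $\omega$, $\varphi$, and $n$, a segment of $n$ sites has $\mathbb E\,\tau\le Ce^{-c\kappa n}$.*

*Proof.* The group $SU(1,1)$ preserves area on the real plane $\{(w,\bar w)\}$. It therefore acts unitarily on $L^2$ of that plane by $\Gamma(g)f=f\circ g^{-1}$. For $f_0=\pi^{-1/2}e^{-|w|^2/2}$, a Gaussian integral gives

$$
\langle f_0,\Gamma(g)f_0\rangle=\frac{2}{\|g\|+\|g\|^{-1}}=\frac1{|g_{11}|}.
$$

Hence $\mathbb E\tau=\langle f_0,\mathcal K^nf_0\rangle$ with $\mathcal K=\mathbb E\,\Gamma(T)$, and it suffices to show $\|\mathcal K^2\|^2\le1-c\kappa$. We write $|g|_f=\|\Gamma(g)f-f\|$, which is subadditive in $g$.

*Step 1: two rotations.* Suppose $g_1$ and $g_2$ act on the unit disk as elliptic rotations by angles in $[c\varphi,1/2]$, with fixed points at Euclidean distance at least $s$, where $0<s\le1$. We claim that every unit vector $f$ satisfies

$$
\max\{|g_1|_f,|g_2|_f\}\ge c\varphi s . \tag{3}
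$$

After a conjugation, $g_1$ is diagonal and the fixed point of $g_2$ has modulus at least $s/2$. Powers of order at most $C/\varphi$ reproduce any rotation angle to within $1/4$. The power $h$ of $g_2$ that approximates a half turn has $|h_{12}|\ge s/2$.

Given a word $v$ in $g_1,g_2$, choose $j\le C/\varphi$ so that the two terms in $(vg_1^jh)_{12}$ have phases within $1/4$ of each other. Then $|(vg_1^jh)_{12}|\ge|v_{12}|+s/4$. Iterating, we obtain a word of length at most $C/(\varphi s)$ whose norm exceeds any prescribed constant. Such a word maps the complement of some arc $J$ of the unit circle into an arc $J'$, with both arcs of length one.

Let $\mathsf m$ be the law of $w/\bar w$ under the density $|f|^2$. Let $\epsilon$ be the maximum of $|v|_f$ over words of length at most $C/(\varphi s)$. Each such word changes the $\mathsf m$-measure of any set by at most $2\epsilon$. An arc of length one has four disjoint images under approximate quarter turns, so its measure is at most $1/4+2\epsilon$. Therefore

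$$
1\le \mathsf m(J)+\mathsf m(J')+2\epsilon\le 1/2+6\epsilon .
$$

Thus $\epsilon\ge1/12$, and subadditivity gives Eq. (3).

*Step 2: rotations supplied by the noise.* Fix $\ell=c\varphi$ with $c$ small, and let $g(\alpha)=T(\alpha-\ell/2)^{-1}T(\alpha+\ell/2)$. Its entries are

$$
g_{11}=t^{-2}(e^{i\ell}-r^2),\qquad g_{12}=2it^{-2}re^{-i\alpha}\sin(\ell/2).
$$

It is a rotation by an angle in $[c\varphi,1/2]$ about the point $-\varrho e^{-i\alpha}$, where $\varrho\in[r/2,1)$ solves $r\varrho^2-2\varrho\cos(\ell/2)+r=0$. The matrix $T(\alpha)$ sends this point to

$$
e^{i\alpha}\frac{r-\varrho}{1-r\varrho}=\varrho e^{i\alpha}+O(\varphi^2).
$$

Put $e(f)^2=\mathbb E\|\Gamma(T)f-\mathcal Kf\|^2=\|f\|^2-\|\mathcal Kf\|^2$. Consider any subinterval of $|\alpha+\omega|\le\varphi/2$ of length $\varphi/4$. Averaging over it shows that it contains a point $\alpha$ with

$$
|g(\alpha)|_f+\|\Gamma(T(\alpha))f-\mathcal Kf\|\le Ce(f). \tag{4}
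$$

Let $\|f\|=1$. The two outermost subintervals give rotations whose centers are at least $c\varphi$ apart. Equation (3) then yields $e(f)\ge c\varphi^2$.

Next, take $\alpha_1$ satisfying Eq. (4) for $f$, and $\alpha_2$ satisfying it for $\mathcal Kf$. The rotations $T(\alpha_1)g(\alpha_1)T(\alpha_1)^{-1}$ and $g(\alpha_2)$ move the unit vector $\Gamma(T(\alpha_1))f$ by at most $C[e(f)+e(\mathcal Kf)]$. Their centers are $2\varrho|\cos\omega|+O(\varphi)$ apart. If $|\cos\omega|\ge C\varphi$, Eq. (3) gives $e(f)+e(\mathcal Kf)\ge c\varphi|\cos\omega|$.

In either case, $1-\|\mathcal K^2f\|^2=e(f)^2+e(\mathcal Kf)^2\ge c\kappa$. ∎

## IV. Static Noise in the Sites

Averaging a spectral measure over one phase costs a factor $1/\varphi$. We remove this loss by averaging over up to $n_0=\lceil\varphi^{-2}\rceil$ phases together. The argument refines Wegner's integration by parts [11].

### A. Local density of states

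Consider a damped step $W=QU$, where $Q$ is deterministic and diagonal with entries $q_e\in[0,1]$. We require $q_e<1$ on both channels of at least one bond. An eigenvector of $W$ with a unimodular eigenvalue would be an eigenvector of $U$ vanishing on that bond, which Eq. (2) excludes. For $z=e^{i\omega}$, we can thus define

$$
\mathcal D=\mathrm{Re}\,\frac{z+W}{z-W}=(z-W)^{-1}(1-Q^2)\big[(z-W)^{-1}\big]^\dagger,\qquad D_x=\mathrm{tr}\,\Pi_x\mathcal D,
$$

where $\Pi_x$ projects onto site $x$. We have $D_x=\sum_e|\psi^e(x)|^2$, and each vector $\psi^e=(1-q_e^2)^{1/2}(z-W)^{-1}e$ obeys the eigenvalue equation on all undamped channels.

Differentiating the series

$$
F=-\mathrm{Im}\log\det(1-\bar zW)=\mathrm{Im}\sum_{k\ge1}\frac{\mathrm{tr}(\bar zW)^k}{k}
$$

gives

$$
D_x=2+2\,\partial F/\partial\phi_x . \tag{5}
$$

If two damped steps differ by rank $k$, their values of $F$ differ by at most $\pi k$. To see this, multiply both by a factor smaller than one and interpolate linearly between them. The determinant is a polynomial of degree at most $k$ in the interpolation parameter, with no zero on $[0,1]$. Each root changes its argument by less than $\pi$, and we then let the factor tend to one.

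Setting $q_e=0$ on the two bonds that bound an arc $J=[x,y]$ decouples that arc. We denote the quantities of this block by $\mathcal D^J$, $D^J_s$, and $F^J$. They depend only on the phases in $J$, and the two vectors $\psi^e$ are the scattering states of the arc. An eigenvector $\psi$ of $U$ with quasienergy $\omega$ is, on $J$, a combination of these two states. For every channel $e$ in $J$, the Cauchy–Schwarz inequality therefore gives

$$
|\langle e,\psi\rangle|^2\le\langle e,\mathcal D^Je\rangle\,(|a_x|^2+|b_y|^2). \tag{6}
$$

**Lemma 3.** *Let $N\ge n_0+3$, and suppose that the channels leaving sites $0,\dots,n_0$ are undamped. Conditionally on the phases of all other sites,*

$$
\mathbb E\,D_0(\omega)\le\nu(\omega):=\frac{C}{\max\{\delta(\omega),0\}^2+\varphi}.
$$

*Under the same conditioning, the spectral measure $\mu_0=\sum_j|\psi_j(0)|^2\delta_{\omega_j}$ of $U$ satisfies $\mathbb E\,\mu_0(d\omega)\le\nu(\omega)\,d\omega$.*

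*Proof.* Changing $\phi_0$ is a perturbation of rank two. By Eq. (5), the average over $\phi_0$ alone obeys

$$
\mathbb E_{\phi_0}D_0\le2+2\pi/\varphi . \tag{7}
$$

This proves the first claim unless $\delta>C_0\sqrt{\pi\varphi}$, which we now assume. Let $n=\lceil\delta^2/\varphi^2\rceil\le n_0$, $J=[1,n]$, and $G_x=\|T_{1,x}\|^2$. We first average over the phases in $J$ only. Lemma 1 gives $\mathbb EG_x^2\le C\delta^{-2}$ for $x\in J$.

A scattering state of $J$ has incoming and outgoing amplitudes of modulus at most one, so $D_x^J\le CG_x$. The Poincaré inequality on the cube $[-\varphi,\varphi]^n$ and Eq. (5) give

$$
\mathrm{Var}\,F^J\le C\varphi^2n\delta^{-2}\le C .
$$

Decoupling $J$ is a perturbation of rank at most four, and the outer block does not depend on the phases in $J$. Hence $\mathrm{Var}\,F\le C$.

Introduce the weights $w_x=1-\phi_x^2/\varphi^2$, which vanish at the ends of the noise interval. Since $G_x$ depends only on $\phi_1,\dots,\phi_{x-1}$, integration by parts gives

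$$
\mathbb E\sum_{x\in J}G_xw_xD_x=2\,\mathbb E\sum_{x\in J}G_xw_x+\frac4{\varphi^2}\,\mathbb E\Big[F\sum_{x\in J}G_x\phi_x\Big].
$$

The sum $\sum_xG_x\phi_x$ is a martingale with mean zero and variance at most $Cn\varphi^2\delta^{-2}\le C$. The right side is thus at most $Cn/\delta+C/\varphi^2\le Cn\delta^{-2}$.

Equation (2) gives $D_0\le CG_xD_x$ for every $x\in J$. So the event $\sum_xw_x\ge n/3$ contributes at most $C\delta^{-2}$ to $\mathbb ED_0$. Since $\mathbb Ew_x=2/3$, its complement has probability at most $C/n$. That event is independent of $\phi_0$, so by Eq. (7) it contributes at most $C/(n\varphi)\le C\delta^{-2}$.

For the second claim, damp only bond $n_0+2$ and let the damping vanish. The Fourier coefficients of $D_0\,d\omega/2\pi$ converge to those of $\mu_0$, so the bound passes to the limit. ∎

In particular, $\nu\le C$ wherever $|\cos\omega|\le3t/4$, uniformly in $\varphi$.

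### B. Correlations between distant arcs

We now bound a block version of the eigenfunction correlator [12]. Using whole arcs in place of single sites preserves the correct prefactor.

**Lemma 4.** *If two arcs $A$ and $B$ have at most $R$ sites each and are at distance at least $R$, then*

$$
\mathbb E\sum_j\|\Pi_A\psi_j\|\,\|\Pi_B\psi_j\|\le CR\,p(R).
$$

*Proof.* The sum never exceeds $2R$, so we may assume $R>100n_0$. Extend both arcs by $\lfloor R/4\rfloor$ sites on each side, obtaining $A'$ and $B'$. Let $\Omega=[x,y]$ be the complement of $A'$. Two applications of Eq. (6) give

$$
\|\Pi_B\psi_j\|^2\le X(\omega_j)Y(\omega_j)\big(|\psi_j(x)|^2+|\psi_j(y)|^2\big). \tag{8}
$$

Here $X=\sum_{s\in B}D_s^{B'}$ and $Y=\sum_e\langle e,\mathcal D^\Omega e\rangle$, where $e$ runs over the two channels that enter $B'$. Both depend only on the phases in $\Omega$, and Lemma 3 gives $\mathbb EX\le R\nu$.

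Fix one of these channels $e$. Its bond splits $\Omega$ into two segments of at least $R/2-1$ sites. Let $\lambda$ be the product of their reflection amplitudes seen from that bond. If $e$ is damped by an additional factor $q$, the amplitude $a=\langle e,(1-\bar zW)^{-1}e\rangle$ solves $a=1+q\lambda a$. Therefore

$$
\langle e,\mathcal De\rangle=\frac{1-q^2|\lambda|^2}{|1-q\lambda|^2}. \tag{9}
$$

If $|1-\lambda|\le\epsilon\le1$ and $q=1-\epsilon$, this is at least $1/(4\epsilon)$. Lemma 3, or its mirror image, gives

$$
\mathbb P(|1-\lambda|\le\epsilon)\le4\nu\epsilon .
$$

Also, $1-|\lambda|^2$ is at most the sum of the two transmission probabilities. By Lemma 2, its mean is at most $C\chi^{10}$, where $\chi(\omega)=e^{-c\kappa(\omega)R}$ with $c$ small.

At fixed $\omega$, outside an event of probability $C\nu\chi^2$, we thus have $X\le R\chi^{-2}$ and, for both channels, $|1-\lambda|\ge\chi^2$ and $1-|\lambda|^2\le\chi^8$. Equation (9) with $q=1$ then gives $Y\le2\chi^4$. Consequently, the random set $\mathcal B=\{\omega:XY>2R\chi^2\}$ satisfies $\mathbb P(\omega\in\mathcal B)\le C\nu\chi^2$.

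Using Eq. (8) off $\mathcal B$, and the inequality of arithmetic and geometric means, we find

$$
\begin{aligned}
\|\Pi_A\psi_j\|\|\Pi_B\psi_j\|\le{}&\chi\big(\|\Pi_A\psi_j\|^2+\|\Pi_B\psi_j\|^2+R|\psi_j(x)|^2+R|\psi_j(y)|^2\big)\\
&+\chi^{-1}\,\mathbf 1_{\mathcal B}\,\|\Pi_A\psi_j\|^2 ,
\end{aligned}
$$

with all functions evaluated at $\omega_j$. We apply Lemma 3 to each term, conditioning on the phases in $\Omega$ for the last one. The eigenstates with quasienergy in any deterministic set $\mathcal E$ then contribute at most

$$
CR\int_{\mathcal E}\nu^2\chi\,d\omega . \tag{10}
$$

Let $v=\varphi^2R\ge100$. If $v\ge1/\varphi$, we take $\mathcal E$ to be the whole circle. Otherwise, we take $\mathcal E=\{\delta\ge1/v\}$. In both cases, $\nu\le Cv^2$ on $\mathcal E$. Splitting the integral at $|\cos\omega|=t/2$ gives

$$
\int_{\mathcal E}\nu^2\chi\,d\omega\le Ce^{-c\varphi^4R}\int e^{-cv\cos^2\omega}\,d\omega+Cv^4e^{-cv}\le Cp(R).
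$$

It remains to count the eigenstates omitted when $v<1/\varphi$. Turning on the phases linearly moves each quasienergy by at most $\varphi$. Without noise, $\sin^2\omega-r^2=t^2\sin^2k$, with $N$ equally spaced values of $k$. At most $C(N\sqrt{1/v+\varphi}+1)\le CNv^{-1/2}$ eigenstates therefore lie outside $\mathcal E$. By translation invariance and $2ab\le a^2+b^2$, they contribute at most $CRv^{-1/2}$. This is at most $CRp(R)$, because $\varphi^4R<\varphi\le\pi$ in this case. ∎

## V. Spread of the Walker

We study the probability of reaching distance $R$,

$$
\mathcal P(R,m)=\mathbb E\sum_{d(x,0)\ge R}P(x,m).
$$

### A. Upper bound

The block $\Pi_BU^m\Pi_A$ is a contraction, so its squared Hilbert–Schmidt norm is at most its trace norm. For every $m$,

$$
\sum_{x\in A,\,y\in B}\|\Pi_yU^m\Pi_x\|_2^2\le\|\Pi_BU^m\Pi_A\|_1\le\sum_j\|\Pi_A\psi_j\|\|\Pi_B\psi_j\| .
$$

Partition the cycle into arcs of $R$ sites, one possibly shorter. The pairs with $3R\le d(x,y)<6R$ are covered by at most $CN/R$ pairs of arcs to which Lemma 4 applies. By translation invariance, the mean probability in this range of distances is at most $Cp(R)$. For $R\ge\varphi^{-2}$, the sum over dyadic scales converges geometrically, while for smaller $R$ we have $p(R)\ge c$. After decreasing the constant in the exponent of $p$, we obtain

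$$
\mathcal P(R,m)\le Cp(R)\qquad\text{for all }R,m\ge1 . \tag{11}
$$

The walker is never farther than $L$ from the origin. Hence

$$
\mathbb E\,\Delta x^2(m)\le C\sum_{R\le L}R\,p(R)\le C\mathcal M(L).
$$

The three entries of $\mathcal M$ follow from $p\le1$, from $p\le\varphi^{-1}R^{-1/2}$, and from $\sum_R\varphi^{-1}R^{1/2}e^{-c\varphi^4R}\le C\varphi^{-7}$. Since $\mathcal M$ is nondecreasing, the same bound holds for the step average.

### B. Lower bound

We use bounded transfer matrices and Parseval's identity, as in Refs. [7, 13]. An additional comparison of Poisson kernels gives the sharp weight of the relevant quasienergies.

Fix an integer $1\le R\le\min\{N/5,\varphi^{-4}\}$, and let

$$
I=\{\omega:|\omega-\pi/2|\le ts_R/2\}.
$$

On $I$, we have $\delta\ge c$ and $R\kappa\le4$. Consider all products of at most $\min\{10R,N\}$ transfer matrices running rightward from site $2$ or leftward from site $-2$. Let $E\subset I$ be the closed set on which they all have norm at most $K$. We choose $K=K(\gamma)$ so that $\mathbb E|E|\ge|I|/2$. Lemma 1 allows this for small $\varphi$. Otherwise $R$ is bounded, and the choice is immediate.

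Let $E^+$ be the closed $\Lambda/R$-neighborhood of $E$, with $\Lambda\ge1$ to be chosen. Replacing $\omega$ by $\omega'$ changes each factor by $O(|\omega-\omega'|)$, and so changes the bound on the products to $Ke^{CK^2R|\omega-\omega'|}$. The products thus remain bounded on $E^+$, even with an imaginary shift of size at most $2/R$.

For $z=e^{\eta+i\omega}$ with $\eta>0$, define

$$
\Psi=(1-U/z)^{-1}\psi_0,\qquad \rho_\eta(\omega)=(1-e^{-2\eta})\|\Psi\|^2 .
$$

Then $\rho_\eta$ is the convolution of the spectral measure $\mu\le\mu_0$ of $\psi_0$ with the Poisson kernel $\Phi_\eta(\vartheta)=\sum_ke^{-\eta|k|+ik\vartheta}$.

Take $\eta\le2/R$ and set $S=|\Psi(1)|^2+|\Psi(-1)|^2$. The equation $\Psi=\psi_0+U\Psi/z$ on the channels leaving the origin gives $|\Psi(0)|^2\le CS$. On the channels entering the origin, it then gives $S\ge c$.

Equation (2) holds at the complex quasienergy at all sites except $\pm1$. For $\omega\in E^+$, it follows that $|\Psi(\pm x)|$ is comparable to $|\Psi(\pm1)|$ for $1\le x\le2R$. Therefore

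$$
\|\Pi_{d\ge R}\Psi\|^2\ge c_\Lambda\|\Psi\|^2\quad\text{on }E^+,\qquad \rho_\eta\ge c\,\eta R\quad\text{on }E, \tag{12}
$$

where only the first constant depends on $\Lambda$.

Now let $\eta\le1/R$. For $|\vartheta|\le\pi$, the Poisson kernels satisfy

$$
\Phi_{1/R}(\vartheta)\le CR\,\mathbf 1_{|\vartheta|\le\Lambda/R}+\frac C\Lambda\,\Phi_{\Lambda/R}(\vartheta).
$$

We convolve this with $\rho_\eta$, use the semigroup property, and integrate over $E$. With Eq. (12),

$$
c|E|\le\int_E\rho_{\eta+1/R}\le C\Lambda\int_{E^+}\rho_\eta+\frac C\Lambda\int_I\rho_{\eta+\Lambda/R}.
$$

The last integral has mean at most $C|I|$, uniformly in $\eta$ and $\Lambda$. If $N<n_0+3$, this holds because $|I|\ge c$ and $\int\rho_\eta=2\pi$. Otherwise, it follows from Lemma 3 on $|\cos\omega|\le3t/4$, and from the boundedness of the kernel at angles larger than $t/4$. Fixing $\Lambda=\Lambda(\gamma)$ large, we obtain

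$$
\mathbb E\int_{E^+}\rho_\eta\,d\omega\ge cs_R\qquad(0<\eta\le1/R). \tag{13}
$$

Parseval's identity and Eqs. (12) and (13) give

$$
(1-e^{-2\eta})\sum_{k\ge0}e^{-2\eta k}\,\mathcal P(R,k)\ge cs_R .
$$

Choose $\eta=\Lambda'/m$ with $m\ge\Lambda'R$. By Eq. (11), the steps $k>m$ contribute at most $Ce^{-2\Lambda'}s_R$. For a large constant $\Lambda'$, we conclude that

$$
\frac1m\sum_{k=1}^m\mathcal P(R,k)\ge cs_R\qquad\text{for }1\le R\le c\min\{L,\varphi^{-4}\}. \tag{14}
$$

At the largest admissible $R$, we have $R^2s_R\asymp\mathcal M(L)$, which proves the lower bound in part (a).

If no such $R$ exists, then $\mathcal M(L)\le C$. In that case, we use $\Delta x^2(1)=1$ and $P(0,k)+P(0,k+1)\le1$. They show that the step average of $\Delta x^2$ is at least $1/2$. Part (a) is proved. ∎

## VI. Walk-on-the-line regime

For $m<N/2$, the walker has the same distribution as on the infinite line. Write $\mathcal V(m)=\mathbb E\,\Delta x^2(m)$ for the line. Part (a) applies to it by taking $N$ large.

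The antiunitary map $(a_x,b_x)\to(\bar b_{-x},-\bar a_{-x})$ preserves Eq. (1) with $\phi_x\to-\phi_{-x}$, and this replacement preserves the noise distribution. The map sends each coin state at the origin to an orthogonal one. Hence $\mathcal V$ equals its average over a coin basis, and it is exactly independent of $\psi_0$, $\theta$, and $\phi$. This accounts for the nearly identical fits that Ref. [1] found for the Hadamard and symmetric coins.

*Proof of part (b).* Let $\hat x$ be the position operator and $V_k=U^{-k}(U^\dagger\hat xU-\hat x)U^k$. The functional $\mathcal T(\cdot)=\frac12\mathbb E\,\mathrm{tr}(\Pi_0\,\cdot)$ is a positive trace on translation-covariant operators of finite range. The sequence $\mathcal T(V_0V_k)$ is therefore positive definite, and is the Fourier transform of a positive measure $\Sigma$. It follows that

$$
\mathcal V(m)=\mathcal T\Big[\Big(\sum_{k<m}V_k\Big)^2\Big]=\int_{-\pi}^{\pi}\frac{\sin^2(m\vartheta/2)}{\sin^2(\vartheta/2)}\,d\Sigma(\vartheta).
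$$

Let $\Lambda$ be a positive integer and $k\le\Lambda m$. For $|\vartheta|\le3\pi/2m$, we have $\sin^2(k\vartheta/2)\le C\Lambda^2\sin^2(m\vartheta/2)$. For larger $|\vartheta|$, we have $m^{-1}\sum_{j=1}^m\sin^2(j\vartheta/2)\ge1/6$. Together with the upper bound in part (a), these give

$$
\mathcal V(k)\le C\Lambda^2\,\mathcal V(m)+C\mathcal M(m).
$$

We average over $k\le\Lambda m$ and use the lower bound in part (a). If $\Lambda m\le\varphi^{-4}$, then $\mathcal M(\Lambda m)\ge\Lambda^{3/2}\mathcal M(m)$, and so

$$
c\Lambda^{3/2}\mathcal M(m)\le C\Lambda^2\,\mathcal V(m)+C\mathcal M(m).
$$

A large fixed $\Lambda$ gives $\mathcal V(m)\ge c\mathcal M(m)$. ∎

At weak noise, the walk thus has three stages, the last understood as a step average.

| Steps | $\mathbb E\,\Delta x^2$ | Exponent $\beta$ |
|---|---|---|
| $m\ll\varphi^{-2}$ | $\asymp m^2$ | $2$ |
| $\varphi^{-2}\ll m\ll\varphi^{-4}$ | $\asymp m^{3/2}/\varphi$ | $3/2$ |
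| $m\gg\varphi^{-4}$ | $\asymp\varphi^{-7}$ | $0$ |

There is no diffusive stage. A fitted exponent near one can persist only over a bounded ratio of step numbers.

## VII. Walk-on-the-cycle regime

For $m\ge N$, part (a) shows that the step-averaged displacement is of order $\mathcal M(N)$. We now compare this saturation level with the participation ratio.

*Proof of part (c), upper bounds.* Write $P_j(x)=|\psi_j(x)|^2$. If $\mathrm{PR}_j\ge4R$, then

$$
\sum_{d(x,y)<R}P_j(x)P_j(y)\le\frac{2R}{\mathrm{PR}_j}\le\frac12 .
$$

The number of such eigenstates is therefore at most $2\sum_j\sum_{d(x,y)\ge R}P_j(x)P_j(y)$. For arcs $A$ and $B$, the sum of $P_j(x)P_j(y)$ over $A\times B$ is at most $\|\Pi_A\psi_j\|\|\Pi_B\psi_j\|$. Lemma 4 and the covering of Sec. V A give $\mathcal F(R)\le Cp(R)$. Summing over $R\le N$ gives the upper bound on $\mathbb E\,\overline{\mathrm{PR}}$.

*Lower bounds.* Take $R$, $I$, and $E^+$ as in Sec. V B. We show that $\mathcal F(cR)\ge cs_R$. Since $\mathrm{PR}_j\ge1$, we may assume that $R$ exceeds a large constant, and hence that $\varphi$ is small. The set $E^+$ is closed, so letting $\eta\to0$ in Eq. (13) gives

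$$
\mathbb E\,\mu_0(E^+)\ge cs_R . \tag{15}
$$

Suppose first that $N<4n_0$. It suffices to take $R=\lfloor N/5\rfloor$, which is admissible and has $s_R\asymp1$. On $E^+$, the transfer matrices are then bounded around the whole cycle. Each eigenstate with $\omega_j\in E^+$ has $P_j(x)\le C/N$ at every site, so $\mathrm{PR}_j\ge cN$. By Eq. (15), the expected number of these eigenstates is at least $cN$.

Now let $N\ge4n_0$. The set $E^+$ lies in the interval $I^+=\{|\omega-\pi/2|\le3ts_R/4\}$. By Eq. (15) and translation invariance, $I^+$ contains at least $cNs_R$ quasienergies on average. Normalization and Eq. (2) give

$$
1\ge cP_j(0)\sum_{y=1}^R\|T_{1,y}(\omega_j)\|^{-2},\qquad\text{hence}\qquad P_j(0)\le\frac{C}{R^2}\sum_{y=1}^R\|T_{1,y}(\omega_j)\|^2 .
$$

We apply the mirror image of Lemma 3 on the sites $-n_0,\dots,0$, whose phases do not enter these matrices. With Lemma 1,

$$
\mathbb E\sum_{\omega_j\in I^+}\frac1{\mathrm{PR}_j}=N\,\mathbb E\sum_{\omega_j\in I^+}P_j(0)^2\le\frac{CN}{R^2}\int_{I^+}\nu\sum_{y=1}^R\mathbb E\|T_{1,y}\|^2\,d\omega\le\frac{CNs_R}{R}.
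$$

On average, at most $C\epsilon Ns_R$ of these eigenstates have $\mathrm{PR}_j<\epsilon R$. A small $\epsilon$ gives $\mathcal F(\epsilon R)\ge cs_R$.

Rescaling $R$ yields the stated bound on $\mathcal F$. The largest admissible $R$ gives $\mathbb E\,\overline{\mathrm{PR}}\ge c\min\{N,N^{1/2}/\varphi,\varphi^{-3}\}$, and this bound is trivial when no $R$ is admissible. ∎

Parts (a) and (c) give three regimes on the cycle.

| Size | Saturation level | $\mathbb E\,\overline{\mathrm{PR}}$ |
|---|---|---|
| $N\le\varphi^{-2}$ | $\asymp N^2$ | $\asymp N$ |
| $\varphi^{-2}\le N\le\varphi^{-4}$ | $\asymp N^{3/2}/\varphi$ | $\asymp N^{1/2}/\varphi$ |
| $N\ge\varphi^{-4}$ | $\asymp\varphi^{-7}$ | $\asymp\varphi^{-3}$ |

The diagnostic proposed in Ref. [1] thereby becomes a quantitative law. For all $m\ge N$,

$$
\frac1m\sum_{k=1}^m\mathbb E\,\Delta x^2(k)\asymp\min\{N,\varphi^{-4}\}\;\mathbb E\,\overline{\mathrm{PR}} .
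$$

For $N\ge\varphi^{-4}$, the right side is of order $(\mathbb E\,\overline{\mathrm{PR}})^{7/3}$.

Typical eigenstates do not predict this level. By part (c), all but an expected fraction $\epsilon$ of them have participation ratio below $C\epsilon^{-2}\varphi^{-2}$, which would suggest a saturation level of order $\varphi^{-4}$. Instead, a fraction of order $\varphi$ extends over $\varphi^{-4}$ sites and contributes $\varphi\cdot\varphi^{-8}=\varphi^{-7}$.

## VIII. Conclusion

We proved matching bounds for the mean squared displacement and the participation ratio of the noisy cyclic walk, uniformly in the cycle size, step number, and noise strength. At every fixed $\varphi>0$, the mean displacement stays bounded as $m$ and $N$ grow. Ballistic spread ends at $\varphi\sim L^{-1/2}$, and saturation sets in at $\varphi\sim L^{-1/4}$. The second scale varies slowly with $L$, which is consistent with the apparent robustness of $\pi/3$ for the sizes simulated in Ref. [1].

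Our results fix the exponents but not the prefactors, so they do not locate the crossover numerically for a given $N$. Outside the range of part (b), the lower bound on the displacement concerns its step average. Future work may determine the limiting prefactor of the $\varphi^{-7}$ law and the scaling functions that connect the three regimes.

## References

1. G. Juarez Rangel and B. M. Rodríguez-Lara, "Noisy cyclic quantum random walk," arXiv:2412.00536.
2. A. Joye and M. Merkli, "Dynamical localization of quantum walks in random environments," J. Stat. Phys. **140**, 1025 (2010).
3. A. Ahlbrecht, V. B. Scholz, and A. H. Werner, "Disordered quantum walks in one lattice dimension," J. Math. Phys. **52**, 102201 (2011).
4. A. Joye, A. Schaefer, and S. Warzel, "Dynamical localization for general scattering quantum walks," arXiv:2602.12760.
5. I. Vakulchyk, M. V. Fistul, P. Qin, and S. Flach, "Anderson localization in generalized discrete-time quantum walks," Phys. Rev. B **96**, 144204 (2017).
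6. D. H. Dunlap, H.-L. Wu, and P. W. Phillips, "Absence of localization in a random-dimer model," Phys. Rev. Lett. **65**, 88 (1990).
7. S. Jitomirskaya, H. Schulz-Baldes, and G. Stolz, "Delocalization in random polymer models," Commun. Math. Phys. **233**, 27 (2003).
8. S. Jitomirskaya and H. Schulz-Baldes, "Upper bounds on wavepacket spreading for random Jacobi matrices," Commun. Math. Phys. **273**, 601 (2007).
9. H. Furstenberg, "Noncommuting random products," Trans. Am. Math. Soc. **108**, 377 (1963).
10. C. Shubin, R. Vakilian, and T. Wolff, "Some harmonic analysis questions suggested by Anderson–Bernoulli models," Geom. Funct. Anal. **8**, 932 (1998).
11. F. Wegner, "Bounds on the density of states in disordered systems," Z. Phys. B **44**, 9 (1981).
12. M. Aizenman and S. Warzel, *Random Operators* (American Mathematical Society, Providence, 2015).
13. D. Damanik and S. Tcheremchantsev, "Power-law bounds on transfer matrices and quantum dynamics in one dimension," Commun. Math. Phys. **236**, 513 (2003).
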